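\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}

\title{On the universal consistency of data-based optimal stopping:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary and ergodic process with unknown distribution is to be stopped
within a finite horizon, and only its last $n$ values are available for
learning. Kohler and Walk constructed a stopping rule from exponentially
weighted kernel estimates and showed that its expected gain tends to the
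optimal value as $n\to\infty$. A short proof of their theorem is given, for
the same rule and under the same assumptions. It works with expected errors
at one fixed time. The stopping problem and the exponential weighting are each
handled by a telescoping sum, and ergodicity is needed only for the convergence
of a single kernel estimate at a single point.
\end{abstract}

\section{Introduction}\label{se1}

Let $(Z_j)_{j\in\Z}$ be a stationary and ergodic sequence of real random
variables, and fix a horizon $L\in\N$. We write $Z_s^t=(Z_s,\dots,Z_t)$ and
$\F_t=\sigma(Z_s: s\le t)$. Stopping at time $j\in\{0,\dots,L\}$ earns
\[
G_j:=g_j(Z_1^j),
\]
where $g_j:\R^j\to[0,B]$ is measurable and $g_0$ is a constant. If $\T$ denotes
the set of $(\F_t)$-stopping times with values in $\{0,\dots,L\}$, the best
achievable expected gain is
\[
V_0^*:=\sup_{\tau\in\T}\E\{G_\tau\}.
\]
Suppose that the distribution of the process is unknown and that observation
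starts at time $-n+1$. Kohler and Walk \cite{KW13} defined stopping times
$\hat\tau_n\in\T$ which use only these observations, and proved that
$\E\{G_{\hat\tau_n}\}\to V_0^*$ for every such process. Our purpose is to give
a simpler proof of this result.

The rule $\hat\tau_n$ estimates the continuation values of dynamic programming
(cf., e.g., Chow, Robbins and Siegmund \cite{CRS71}) by mixing kernel
regression estimates with exponential weights. Such mixtures come from the
sequential prediction of ergodic time series (cf., e.g., Gy\"orfi and Lugosi
\cite{GL02}, Chapter~27 in Gy\"orfi \textit{et al.} \cite{GKKW02} and Biau
\textit{et al.} \cite{BBGO10}). For the related problem of estimating one
conditional expectation given the infinite past, see Jones, Kohler and Walk
\cite{JKW12} and Felber \textit{et al.} \cite{FJKW13}. The additional
difficulty in optimal stopping is that the responses in each regression problem
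are themselves estimates, produced by the previous step of the recursion.

The proof in \cite{KW13} rewrites the estimate as a sequential predictor and
determines the limit of its average loss along the sample path. For this it
uses an ergodic theorem in a Banach space, a restriction to sets on which the
denominator of the kernel estimate is bounded below, repeated passage to
subsequences, an almost sure lower bound for the loss of arbitrary predictors,
and a strong law for martingale differences. None of these is needed here. We
keep from \cite{KW13} the reduction to the continuation values, the backward
induction on Ces\`aro errors, and the order of the limits in sample size,
bandwidth and memory length. But we never study the limit of the loss along the
path. Firstly, the expected logarithm of the total weight telescopes because of
stationarity. This bounds the error of the mixture, for every $n$, in terms of
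the error of any one kernel estimate and the error of the previous step
(Lemma~\ref{le3}). Secondly, all estimates stay at time zero while the data
extend into the past. A kernel estimate is then a ratio of two ergodic averages
at a point which does not depend on $n$. Thirdly, one identity gives both the
optimal rule and the loss caused by estimating it (Lemma~\ref{le1}), so the
general theory of optimal stopping is not required.

The individual devices have known origins. Telescoping the expected logarithm
of the total weight is the standard argument for progressive mixtures with
independent data (cf.\ Yang \cite{Ya00}, Catoni \cite{Ca04} and Juditsky,
Rigollet and Tsybakov \cite{JRT08}; for individual sequences, Section~3.3 in
Cesa-Bianchi and Lugosi \cite{CBL06}). The identity behind Lemma~\ref{le1} is
the Doob decomposition of the Snell envelope, and also a case of the
performance difference formula of Kakade and Langford \cite{KL02}. The
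resulting error bound is obtained differently in \cite{KW13}, following
Belomestny \cite{Be11}. Lemma~\ref{le2} on kernel smoothing, together with the
idea of its proof, goes back to Devroye \cite{De81} and Greblicki, Krzy\.zak
and Pawlak \cite{GKP84}. All three lemmas are proved below. Apart from
elementary measure theory, the proof of the theorem uses only Birkhoff's ergodic
theorem, L\'evy's martingale convergence theorem and the differentiation
theorem for measures on $\R^d$.

Section~\ref{se2} recalls the stopping rule, and Section~\ref{se3} states the
theorem and its consequence for American options. The proof is in
Section~\ref{se4}, except for the lemma on kernel smoothing, which is treated in
the Appendix.

\section{Construction of the estimated stopping time}\label{se2}

Since all quantities are functions of the path, we may take $\R^\Z$ as the
probability space and the $Z_t$ as its coordinates. Let $\theta$ be the shift,
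so that $Z_t\circ\theta^s=Z_{t+s}$ for $s,t\in\Z$. Both $\theta$ and
$\theta^{-1}$ are measure preserving and ergodic.

We define the continuation values $q_j$ and the values $U_j$, all in $[0,B]$,
by the backward recursion
\begin{equation}\label{eq:q}
q_L:=0,\qquad U_j:=\max\{G_j,q_j\}\quad(j\le L),\qquad
q_j:=\E\{U_{j+1}\mid\F_j\}\quad(j<L),
\end{equation}
and put $\tau^*:=\min\{j\in\{0,\dots,L\}:G_j\ge q_j\}$. Lemma~\ref{le1} will
show that $\tau^*$ is optimal.

The estimate depends on a function $H:\R_+\to\R_+$, bandwidths $h_r>0$
$(r\in\N)$ with $h_r\to0$, a probability distribution
$(p_\alpha)_{\alpha\in\N^2}$ with all $p_\alpha>0$, and the constant $c:=8B^2$.
In dimension $d$ the kernel with bandwidth $h$ is
\[
K_h(v):=H\bigl(\|v\|^d/h^d\bigr)\qquad(v\in\R^d),
\]
where $\|\cdot\|$ is the Euclidean norm.

We now imitate (\ref{eq:q}) by random variables $\hat q_j^{(n)}$, starting from
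$\hat q_L^{(n)}:=0$ for all $n\in\N$. Let $j<L$, assume that the
$\hat q_{j+1}^{(n)}$ have been defined, and set
\[
\hat U_{j+1}^{(n)}:=\max\bigl\{G_{j+1},\hat q_{j+1}^{(n)}\bigr\}.
\]
For $\alpha=(k,r)\in\N^2$, the kernel estimate with memory length $k$ and
bandwidth $h_r$ compares the pattern $X:=Z_{-k}^j\in\R^{j+k+1}$ with its earlier
copies:
\begin{equation}\label{eq:expert}
\hat q_{j,\alpha}^{(n)}:=
\frac{\sum_{i=j+1}^{n-k-1}\bigl(\hat U_{j+1}^{(n-i)}\circ\theta^{-i}\bigr)\,
K_{h_r}(X-X\circ\theta^{-i})}
{\sum_{i=j+1}^{n-k-1}K_{h_r}(X-X\circ\theta^{-i})}.
\end{equation}
Empty sums are zero, and $0/0:=0$. Its loss and its weight are
\begin{equation}\label{eq:weight}
\ell_{j,\alpha}^{(n)}:=\bigl(\hat q_{j,\alpha}^{(n)}-\hat U_{j+1}^{(n)}\bigr)^2,
\qquad
w_{j,\alpha}^{(n)}:=p_\alpha\exp\Bigl(-\frac1c\sum_{l=1}^{n-1}
\ell_{j,\alpha}^{(l)}\circ\theta^{l-n}\Bigr),
\end{equation}
and the recursion is completed by the mixture
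\begin{equation}\label{eq:mix}
\hat q_j^{(n)}:=\frac1{W_j^{(n)}}\sum_{\alpha}w_{j,\alpha}^{(n)}\,
\hat q_{j,\alpha}^{(n)},\qquad\mbox{where }
W_j^{(n)}:=\sum_\alpha w_{j,\alpha}^{(n)}.
\end{equation}
The stopping rule uses the averages of these mixtures:
\begin{equation}\label{eq:rule}
\hat q_{j,n}:=\frac1n\sum_{l=1}^n\hat q_j^{(l)},\qquad
\hat\tau_n:=\min\bigl\{j\in\{0,\dots,L\}:G_j\ge\hat q_{j,n}\bigr\}.
\end{equation}

Backward induction on $j$ shows that $\hat q_{j,\alpha}^{(n)}$ and
$\hat q_j^{(n)}$ are measurable functions of $Z_{-n+1}^j$ with values in
$[0,B]$. In particular, they are $\F_j$-measurable and $\hat\tau_n\in\T$.
Written out in coordinates,
\[
\hat U_{j+1}^{(n-i)}\circ\theta^{-i}
=\max\bigl\{g_{j+1}(Z_{-i+1}^{-i+j+1}),\
\hat q_{j+1}^{(n-i)}(Z_{-n+1}^{-i+j+1})\bigr\},
\qquad X\circ\theta^{-i}=Z_{-i-k}^{-i+j}.
\]
Thus (\ref{eq:expert})--(\ref{eq:rule}) are exactly the definitions
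(2.7)--(2.10) and the stopping rule of \cite{KW13}, in shift notation.

\section{Main result}\label{se3}

The following is Theorem~3.1 of Kohler and Walk \cite{KW13}.

\begin{theorem}\label{th1}
Suppose that the real sequence $(Z_j)_{j\in\Z}$ is stationary and ergodic, and
that $g_0,\dots,g_L$ are measurable with values in $[0,B]$, where $B>0$ and
$g_0$ is constant. Suppose further that $H:\R_+\to\R_+$ is continuous and
nonincreasing, with
\begin{equation}\label{eq:H}
H(0)>0\quad\mbox{and}\quad tH(t)\to0\quad(t\to\infty).
\end{equation}
Then the stopping times (\ref{eq:rule}) satisfy
\[
\E\{G_{\hat\tau_n}\}\to V_0^*=\E\{G_{\tau^*}\}\qquad(n\to\infty).
\]
\end{theorem}

As in \cite{KW13}, the theorem applies to the holder of an American option with
exercise dates $0,\dots,L$. Let $A_j>0$ be the price of the asset at time $j$,
normalized by $A_0=100$, let $f$ be the payoff function and let $r^*\ge0$ be the
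interest rate. Taking $Z_j=A_j/A_{j-1}$ and
$g_j(z_1^j)=e^{-r^*j}f(100\,z_1\cdots z_j)$ gives the next statement.

\begin{corollary}
If the returns $A_j/A_{j-1}$ are stationary and ergodic, $f$ is measurable with
values in $[0,B]$, and $H$ is as in Theorem~\ref{th1}, then
\[
\E\{e^{-r^*\hat\tau_n}f(A_{\hat\tau_n})\}\to
\sup_{\tau\in\T}\E\{e^{-r^*\tau}f(A_\tau)\}\qquad(n\to\infty).
\]
\end{corollary}

\begin{remark}
The conclusion extends to stationary processes which are not ergodic. Every
stationary distribution on $\R^\Z$ is a mixture
$\int\mathbf P_\gamma\,\pi(d\gamma)$ of stationary and ergodic ones (cf., e.g.,
Chapter~10 in Kallenberg \cite{Ka02}). Since $\hat\tau_n$ does not depend on
the distribution, Theorem~\ref{th1} and dominated convergence give
\[
\E\{G_\tau\}=\int\E_\gamma\{G_\tau\}\,\pi(d\gamma)
\le\int\lim_n\E_\gamma\{G_{\hat\tau_n}\}\,\pi(d\gamma)
=\lim_n\E\{G_{\hat\tau_n}\}\le V_0^*
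\]
for every $\tau\in\T$. Now take the supremum over $\tau$.
\end{remark}

\section{Proofs}\label{se4}

\subsection{Preliminaries to the proof of Theorem \ref{th1}}

We use three classical theorems. For the first two see, e.g., Chapters~10 and~7
in Kallenberg \cite{Ka02}, and for the third Theorem~2.12 in Mattila
\cite{Ma95}.
\begin{itemize}
\item[(E)] \textit{Birkhoff.} For every bounded random variable $\xi$,
$\frac1n\sum_{i=1}^n\xi\circ\theta^{-i}\to\E\xi$ a.s.
\item[(M)] \textit{L\'evy.} For every bounded random variable $\xi$,
$\E\{\xi\mid Z_{-k}^j\}\to\E\{\xi\mid\F_j\}$ a.s.\ as $k\to\infty$.
\item[(D)] \textit{Lebesgue--Besicovitch.} Let $\mu,\nu$ be locally finite
Borel measures on $\R^d$, and let $S_{x,\rho}$ be the closed Euclidean ball with
center $x$ and radius $\rho$. For $\mu$-almost every $x$, we have
$\mu(S_{x,\rho})>0$ for all $\rho>0$, and $\nu(S_{x,\rho})/\mu(S_{x,\rho})$ has
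a finite limit as $\rho\to0$. If $\nu\ll\mu$, this limit is a version of
$d\nu/d\mu$.
\end{itemize}

The first lemma contains all that we need about optimal stopping.

\begin{lemma}\label{le1}
We have $V_0^*=\E\{G_{\tau^*}\}$. Moreover, if $\tilde q_j$ is $\F_j$-measurable
for each $j$, $\tilde q_L=0$ and $\tilde\tau:=\min\{j:G_j\ge\tilde q_j\}$, then
\[
0\le V_0^*-\E\{G_{\tilde\tau}\}\le\sum_{j=0}^{L-1}\E|\tilde q_j-q_j|.
\]
\end{lemma}

\begin{proof}
Since $U_L=G_L$, every $\tau\in\T$ satisfies
\[
U_0-G_\tau=\sum_{j=0}^{L-1}\bigl[(U_j-U_{j+1})1_{\{\tau>j\}}
+(U_j-G_j)1_{\{\tau=j\}}\bigr].
\]
Because $\{\tau>j\}\in\F_j$, we may replace $U_{j+1}$ by $q_j$ when taking
expectations. Hence
\begin{equation}\label{eq:id}
\E\{U_0\}-\E\{G_\tau\}=\sum_{j=0}^{L-1}\E\bigl\{(G_j-q_j)^+1_{\{\tau>j\}}
+(q_j-G_j)^+1_{\{\tau=j\}}\bigr\}.
\end{equation}
The right-hand side is nonnegative and vanishes for $\tau=\tau^*$, so
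$V_0^*=\E\{U_0\}=\E\{G_{\tau^*}\}$. For $\tau=\tilde\tau$ we have
$G_j<\tilde q_j$ on $\{\tau>j\}$ and $G_j\ge\tilde q_j$ on $\{\tau=j\}$. So the
$j$th integrand is at most $|\tilde q_j-q_j|$.
\end{proof}

The same calculation, started at time $t+1$ and conditioned on $\F_t$, gives
$\E\{G_\tau\mid\F_t\}\le q_t$ for all $\tau\in\T$ with $\tau>t$, with equality
for $\tau=\min\{s>t:G_s\ge q_s\}$. Therefore our $q_t$ and $\tau^*$ agree almost
surely with those defined through essential suprema in \cite{KW13}.

The second lemma is purely analytic. Its proof is in the Appendix.

\begin{lemma}\label{le2}
Let $\mu$ be a probability measure on $\R^d$, let $m:\R^d\to[0,B]$ be
measurable, and let $H$ be as in Theorem~\ref{th1}. Put
\begin{equation}\label{eq:ab}
a_h(x):=\int m(y)K_h(x-y)\,\mu(dy),\qquad b_h(x):=\int K_h(x-y)\,\mu(dy).
\end{equation}
For $\mu$-almost every $x$, we have $b_h(x)>0$ for all $h>0$, and
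$a_h(x)/b_h(x)\to m(x)$ as $h\to0$.
\end{lemma}

\subsection{Proof of Theorem \ref{th1}}

Set
\[
D_j(n):=\frac1n\sum_{l=1}^n\E\bigl|\hat q_j^{(l)}-q_j\bigr|.
\]
Lemma~\ref{le1} and the triangle inequality give
$0\le V_0^*-\E\{G_{\hat\tau_n}\}\le\sum_{j<L}D_j(n)$. It therefore suffices to
prove $D_j(n)\to0$ for each $j$, which we do by backward induction from
$D_L(n)=0$. Since $u\mapsto\max\{G_{j+1},u\}$ is $1$-Lipschitz, the errors in the
responses satisfy
\begin{equation}\label{eq:resp}
\frac1n\sum_{l=1}^n\E\bigl|\hat U_{j+1}^{(l)}-U_{j+1}\bigr|\le D_{j+1}(n).
\end{equation}
The next inequality, proved in Section~\ref{se43}, reduces the induction step
to the study of one kernel estimate.

\begin{lemma}\label{le3}
For all $j<L$, $\alpha\in\N^2$ and $n\in\N$,
\[
D_j(n)^2\le\frac1n\sum_{l=1}^n\E\bigl|\hat q_{j,\alpha}^{(l)}-q_j\bigr|^2
+2B\,D_{j+1}(n)+\frac cn\ln\frac1{p_\alpha}.
\]
\end{lemma}

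Let $j<L$ and assume $D_{j+1}(n)\to0$. Fix $\alpha=(k,r)$ and write $h=h_r$.
Let $\mu$ be the distribution of $X=Z_{-k}^j$, let
$m(x)=\E\{U_{j+1}\mid X=x\}$, and define $a_h,b_h$ by (\ref{eq:ab}). Their
empirical counterparts are
\[
\bar a_n(x):=\frac1n\sum_{i=j+1}^{n-k-1}(U_{j+1}\circ\theta^{-i})\,
K_h(x-X\circ\theta^{-i}),\qquad
\bar b_n(x):=\frac1n\sum_{i=j+1}^{n-k-1}K_h(x-X\circ\theta^{-i}).
\]
By (E), with probability one $\bar a_n(x)\to a_h(x)$ and $\bar b_n(x)\to b_h(x)$
at all points $x$ with rational coordinates. The kernel $K_h$ is continuous and
vanishes at infinity, so it is uniformly continuous. Hence the functions
$\bar a_n,\bar b_n,a_h,b_h$ are equicontinuous, and on the same event the
convergence holds at every $x$, in particular at $x=X$.

By (\ref{eq:expert}),
\[
\hat q_{j,\alpha}^{(n)}=\frac{\bar a_n(X)+R_n}{\bar b_n(X)},\qquad\mbox{where}
\quad|R_n|\le\frac{H(0)}n\sum_{i=j+1}^{n-k-1}
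\bigl|\hat U_{j+1}^{(n-i)}-U_{j+1}\bigr|\circ\theta^{-i}.
\]
Stationarity and (\ref{eq:resp}) give $\E|R_n|\le H(0)D_{j+1}(n)\to0$, and
$b_h(X)>0$ a.s.\ by Lemma~\ref{le2}. Thus
$\hat q_{j,\alpha}^{(n)}\to a_h(X)/b_h(X)$ in probability, and by boundedness
also in $L_2$. Lemma~\ref{le3} now yields
\[
\limsup_{n\to\infty}D_j(n)^2\le
\E\Bigl|\frac{a_{h_r}(X)}{b_{h_r}(X)}-q_j\Bigr|^2 .
\]
The left-hand side does not depend on $k$ or $r$. As $r\to\infty$, the
right-hand side tends to $\E|\E\{U_{j+1}\mid Z_{-k}^j\}-q_j|^2$ by
Lemma~\ref{le2} and dominated convergence. As $k\to\infty$, this tends to zero
by (M), (\ref{eq:q}) and dominated convergence. Hence $D_j(n)\to0$.\qed

\subsection{Proof of Lemma \ref{le3}}\label{se43}

Let $\ell_j^{(l)}:=(\hat q_j^{(l)}-\hat U_{j+1}^{(l)})^2$ be the loss of the
mixture. The function $u\mapsto e^{-u^2/c}$ is concave for $u^2\le c/2$, hence
on $[-B,B]$. By (\ref{eq:weight}), (\ref{eq:mix}) and Jensen's inequality,
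\[
W_j^{(l+1)}\circ\theta=\sum_\beta w_{j,\beta}^{(l)}\,
e^{-\ell_{j,\beta}^{(l)}/c}\le W_j^{(l)}\,e^{-\ell_j^{(l)}/c}.
\]
Take logarithms, which are bounded, and then expectations. Stationarity removes
the shift and leaves
$\E\,\ell_j^{(l)}\le c\,\E\ln W_j^{(l)}-c\,\E\ln W_j^{(l+1)}$. We sum over $l$
and use $W_j^{(1)}=1$ and $W_j^{(n+1)}\ge w_{j,\alpha}^{(n+1)}$ to obtain
\begin{equation}\label{eq:regret}
\sum_{l=1}^n\E\,\ell_j^{(l)}\le-c\,\E\ln w_{j,\alpha}^{(n+1)}
=\sum_{l=1}^n\E\,\ell_{j,\alpha}^{(l)}+c\ln\frac1{p_\alpha}.
\end{equation}
With $\Delta_l:=\hat q_j^{(l)}-\hat q_{j,\alpha}^{(l)}$, expanding the squares
shows
\[
\bigl|\hat q_j^{(l)}-q_j\bigr|^2=\bigl|\hat q_{j,\alpha}^{(l)}-q_j\bigr|^2
+\ell_j^{(l)}-\ell_{j,\alpha}^{(l)}
+2\Delta_l\bigl(\hat U_{j+1}^{(l)}-q_j\bigr).
\]
Since $\Delta_l$ is $\F_j$-measurable and $|\Delta_l|\le B$, the last term has
expectation
\[
2\,\E\bigl\{\Delta_l\bigl(\hat U_{j+1}^{(l)}-U_{j+1}\bigr)\bigr\}
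\le2B\,\E\bigl|\hat U_{j+1}^{(l)}-U_{j+1}\bigr|.
\]
Averaging over $l$ and inserting (\ref{eq:regret}) and (\ref{eq:resp}) bounds
$\frac1n\sum_{l=1}^n\E|\hat q_j^{(l)}-q_j|^2$ by the right-hand side of the
lemma. By the Cauchy--Schwarz inequality, this average is at least
$D_j(n)^2$.\qed

\section*{Appendix: Proof of Lemma \ref{le2}}

Apply (D) once with $d\nu=m\,d\mu$ and once with Lebesgue measure as $\nu$. For
$\mu$-almost every $x$, all balls $S_{x,\rho}$ have positive measure, and
\[
\frac1{\mu(S_{x,\rho})}\int_{S_{x,\rho}}m\,d\mu\to m(x)\quad\mbox{and}\quad
\rho^d=O\bigl(\mu(S_{x,\rho})\bigr)\qquad(\rho\to0).
\]
Fix such an $x$, and choose $t>0$ with $H(t^d)>0$. Then
$b_h(x)\ge H(t^d)\,\mu(S_{x,th})>0$, and consequently $h^d=O(b_h(x))$ as
$h\to0$.

Given $\varepsilon>0$, choose $\delta>0$ such that
$|\int_{S_{x,\rho}}(m-m(x))\,d\mu|\le\varepsilon\,\mu(S_{x,\rho})$ for
$0<\rho\le\delta$. For $0<s<H(0)$, the level set
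$\Gamma_s:=\{y:K_h(x-y)\ge s\}$ is a closed ball of positive radius centered at
$x$, and its radius is less than $\delta$ if $s>H(\delta^d/h^d)$. For the
remaining $s$ we use $|m-m(x)|\le B$. Since
$K_h(x-y)=\int_0^{H(0)}1_{\Gamma_s}(y)\,ds$, Fubini's theorem gives
\[
|a_h(x)-m(x)b_h(x)|\le\int_0^{H(0)}\Bigl|\int_{\Gamma_s}(m-m(x))\,d\mu\Bigr|\,ds
\le\varepsilon\,b_h(x)+B\,H(\delta^d/h^d).
\]
By (\ref{eq:H}), the last term is $o(h^d)$, hence $o(b_h(x))$. Divide by
$b_h(x)$, let $h\to0$ and then $\varepsilon\to0$.\qed

\end{document}
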